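\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cav}{\operatorname{cav}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{The Limits of Cross-verification:\\ Cheap Talk with Several Experts Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several experts with identical preferences know the state and each send one message to a decision-maker. We prove that no algorithm can distinguish the finite games in which the experts attain their Bayesian persuasion value from those in which no equilibrium gives them more than babbling. This holds for any number of experts greater than one, with a fixed state space and a fixed prior. With two experts, the decision-maker's best equilibrium payoff cannot be approximated either. In contrast, two experts who share a randomization device can replace any mediator whose recommendations admit a uniform punishment. If their preferences are state-independent, the equilibrium outcomes then form an explicit polytope.
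\end{abstract}

\section{Introduction}

A decision-maker who hears from several biased experts can check their reports against one another. Which outcomes can such cross-verification sustain? For one outcome, full revelation, the answer has been known for two decades. For the equilibrium set as a whole, there is no counterpart to the characterizations available with a single expert. This paper shows that no effective characterization exists.

\medskip

Our starting point is Atakan, Ekmekci and Renou (2021). They prove that two experts with common preferences can always obtain the payoff of an expert who commits to an experiment. Their experts choose experiments in public and may correlate them. Suppose instead that experiments are chosen in secret and are independent conditional on the state. Each expert may then as well learn the state. We obtain the standard game of the literature, in which perfectly informed experts speak once, simultaneously, and the decision-maker acts.

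\medskip

Our main result is that this game can carry out any computation. From a Turing machine, we build a game with 33 states and finitely many actions. If the machine accepts, some equilibrium gives the experts their commitment value. If it rejects, no equilibrium gives them more than babbling, however rich the messages. Whether the experts can gain from talking is therefore undecidable, and their best payoff cannot be approximated. Moreover, no computable function of the game bounds the number of messages they need, and some finite games require infinitely many.

\medskip

The proof has three ingredients. First, independent reports multiply likelihood ratios, so one posterior can display two configurations of the machine, one supplied by each of two experts. Second, a profitable equilibrium has no choice but to use this language. This is the technical core of the paper, and it follows from the experts' indifference among the messages they send. Third, the experts lose when they supply the same configuration and gain when they supply consecutive ones. One of them is thus willing to send a configuration only if the other sometimes sends the next. A single round of talk must then contain the whole run of the machine.

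\medskip

The decision-maker's problem is no easier. With two experts, no algorithm can tell whether he can obtain almost all of the value of full information or almost none of it.

\medskip

Finally, we restore correlation while keeping experiments secret. Two experts can then implement, exactly and in one round, every mediated outcome that admits a uniform punishment. Their preferences may conflict, and their fields of expertise need not overlap. This describes the entire equilibrium set by linear inequalities when preferences are state-independent. It also does so when fully informed experts share one-dimensional preferences, such as a quadratic loss.

\medskip

\textbf{\textit{Related literature.}} Cheap talk originates with Crawford and Sobel (1982). With one expert and finitely many states, it is well understood. Lipnowski and Ravid (2020) identify the expert's best payoff with a quasiconcave envelope when his preferences are state-independent. Babichenko, Talgam-Cohen, Xu and Zabarnyi (2024) show that, in general, he needs no more messages than there are states. They also show that his best equilibrium is NP-hard to find, but computable in polynomial time when the number of states is fixed. Theorem 1 shows that a second expert makes the latter problem unsolvable.

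\medskip

Work on several experts has concentrated on full revelation; see Krishna and Morgan (2001), Battaglini (2002), Ambrus and Takahashi (2008), and Ambrus and Lu (2014). Arieli, Geffner and Tennenholtz (2023) characterize all outcomes with two experts and two actions, but with a mediator. When the experts can commit, Hossain et al.\ (2024) prove that finding an equilibrium is PPAD-hard. Bester and Strausz (2000) show that direct mechanisms can be insufficient when a principal without commitment faces several agents. Our reduction borrows the idea of simulating machines by piecewise affine maps, as in Koiran, Cosnard and Garzon (1994). Ummels and Wojtczak (2011) use counter machines to prove undecidability in stochastic games. There, the computation unfolds over an infinite horizon, whereas each of our players moves once.

\medskip

Theorem 2 belongs to the literature on replacing mediators, including Forges (1990) and Abraham, Dolev, Gonen and Halpern (2006). In our game, the experts do not talk to each other, and the decision-maker neither speaks nor observes a correlating signal. The construction combines the private simultaneous messages of Feige, Kilian and Naor (1994), the information checking of Rabin and Ben-Or (1989), and the jointly controlled lotteries of Aumann and Maschler (1995). Checks based on atomless randomness also appear in Laclau, Renou and Venel (2024).\footnote{See also the preprint \emph{When Communication Design Substitutes for Information Design}, arXiv:2612.44555.} We take the notion of a uniform punishment from Atakan, Ekmekci and Renou (2021).

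\section{The Model}

There are $n\geq2$ experts and a decision-maker. The state $\omega$ is drawn from a finite set $\Omega$ according to a full-support prior $\pi^\circ$. The decision-maker chooses an action $a$ in a finite set $A$ and receives $v(a,\omega)$. Until Section 5, every expert receives $u(a,\omega)$. We extend payoffs linearly to mixed actions and to beliefs.

\medskip

Informally, each expert secretly runs an experiment of his choice and then sends a message. The experiments are free and independent conditional on the state. The decision-maker sees only the messages.

\medskip

Formally, an experiment followed by a reporting rule is a map $\tau_i:\Omega\to\Delta(M_i)$, and every such map is feasible. The game is thus equivalent to the one in which all experts observe $\omega$. We take $M_i=[0,1]$, which can encode any standard Borel space of messages. The decision-maker has a measurable belief $\pi(m)\in\Delta(\Omega)$ and a measurable strategy $\alpha(m)\in\Delta(A)$, where $m=(m_1,\dots,m_n)$.

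\medskip

An \emph{equilibrium} is a weak perfect Bayesian equilibrium. That is, $\pi(\cdot)$ is a version of the conditional distribution of the state; $\alpha(m)$ belongs to the set $BR(\pi(m))$ of best replies for every $m$; and, for every $i$ and $\omega$, $\tau_i(\omega)$-almost every message maximizes expert $i$'s expected payoff in state $\omega$. An equilibrium \emph{uses finitely many messages} if all the $\tau_i(\omega)$ have finite support.

\medskip

Let $\overline u(\pi):=\max_{\alpha\in BR(\pi)}u(\alpha,\pi)$. The experts' \emph{babbling payoff} is $\overline u(\pi^\circ)$. It is always an equilibrium payoff. Their \emph{commitment value} is the concave envelope $\cav\overline u(\pi^\circ)$ of Kamenica and Gentzkow (2011). No equilibrium gives them more.

\section{The Main Result}

A Turing machine, started on the empty input, accepts, rejects, or runs forever. No algorithm halts on every machine, answers ``yes'' on all those that accept, and answers ``no'' on all those that reject (see Rogers, 1967). We transfer this impossibility to cheap talk.

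\begin{thm}
Fix $n\geq2$. There are a set $\Omega$ of 33 states, a rational prior $\pi^\circ$, and an algorithm that assigns to each Turing machine $\M$ a finite game $\Gamma(\M)$ with rational payoffs, such that $u$ takes values in $[-1,2]$, the babbling payoff is $0$, the commitment value is $1/63$, and:
\begin{enumerate}
\item[(a)] if $\M$ accepts, an equilibrium with finitely many messages gives the experts their commitment value;
\item[(b)] if $\M$ rejects, no equilibrium gives the experts more than their babbling payoff.
\end{enumerate}
Hence, it is undecidable whether the experts can attain their commitment value, and whether they can improve on babbling. No algorithm computes their best equilibrium payoff with an error smaller than $1/126$.
\end{thm}

An example conveys the mechanism. Two experts each announce a date. In some state, their equilibrium payoff is zero, and their payoffs from the dates $t$ and $t+1$ are
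\begin{equation}\label{block}
\begin{array}{c|cc}
 & t & t+1\\\hline
t & -\lambda^2 & \lambda\\
t+1 & \lambda & -1
\end{array}
\end{equation}
with $0<\lambda<1$. Pairing either of these dates with any other pays zero. If both experts sometimes announce $t$, each risks a loss by doing so. He is compensated only if his colleague sometimes announces $t+1$. Conversely, if $t+1$ is $\lambda$ times as likely as $t$, both dates pay zero. Now use one state for the blocks with $t$ even and another for the blocks with $t$ odd. Date $0$ calls for date $1$, which calls for date $2$, and so on. We replace dates with configurations of a machine, and let the chain stop only at an accepting one.

\medskip

Two difficulties remain. A decision-maker with finitely many actions must respond correctly to infinitely many configurations. In addition, messages have no intrinsic meaning, so we must exclude every other way of talking. The next lemma addresses the first difficulty. Call a set \emph{polyhedral} if it is a finite union of closed rational polytopes.

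\begin{lem}\label{program}
Let $\mathcal G\subset\mathbb Q^\Omega$ be finite, and let $(K_g)_{g\in\mathcal G}$ be polyhedral sets whose union is $\Delta(\Omega)$. One can compute a finite set $A$ and rational payoffs $u,v$ such that, at every belief $\pi$,
\[
\{u(a,\cdot):a\in A\text{ is a best reply to }\pi\}=\{g\in\mathcal G:\pi\in K_g\}.
\]
\end{lem}

\begin{proof}
Choose finitely many rational linear forms $\ell_h$ such that each of the polytopes is cut out of $\Delta(\Omega)$ by some of the inequalities $\ell_h\geq0$. Let $s(\pi)$ be the vector of signs, in $\{-1,0,1\}$, of the numbers $\ell_h(\pi)$. Let $A:=\{(g,s(\pi')):g\in\mathcal G,\ \pi'\in K_g\}$, which can be listed by linear programming. Set $u((g,s),\cdot):=g$ and $v((g,s),\pi):=\sum_hs_h\ell_h(\pi)$.

At $\pi$, no action pays more than $\sum_h|\ell_h(\pi)|$. The action $(g,s(\pi))$ attains this bound whenever $\pi\in K_g$, and such a $g$ exists. Conversely, let $(g,s(\pi'))$, with $\pi'\in K_g$, be optimal at $\pi$. Then $s_h(\pi')\ell_h(\pi)=|\ell_h(\pi)|$ for all $h$, so $\ell_h(\pi')\geq0$ implies $\ell_h(\pi)\geq0$. Thus $\pi$ lies in each of the polytopes that contains $\pi'$, and $\pi\in K_g$.
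\end{proof}

We now construct $\Gamma(\M)$. Put $H:=4^{10n}$ and $\lambda:=1/(4H)$.

\medskip

\textbf{The machine.} A two-counter machine has a finite set of modes and two counters with values in $\{0,1,\dots\}$. Some modes are accepting or rejecting, and the machine halts there. In any other mode, it checks which counters are zero. As a function of the mode and of the answer, it enters a new mode and changes each counter by $-1$, $0$ or $1$, never going below zero. It starts from the configuration $(q_0,0,0)$. From $\M$, one can compute a two-counter machine that accepts, rejects or runs forever as $\M$ does (Minsky, 1967). We identify $\M$ with this machine. By adding and duplicating modes, we may assume that $q_0$ is not halting and is never re-entered. We may also assume that each mode has a parity, which is $0$ for $q_0$ and changes at every step.

Let
\[
e:=(1,1,1,1),\qquad C^+:=\Big\{z\in[H,4H]^4:\sum_hz_h=7H\Big\},\qquad C:=\{e\}\cup C^+.
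\]
Give the modes $q\neq q_0$ distinct rational numbers $b_q\in[H,2H]$. The \emph{code} of the initial configuration is $e$. For $q\neq q_0$, the code of $(q,c,c')$ is the point of $C^+$ whose first three coordinates are $b_q$, $H(1+2^{-c})$ and $H(1+2^{-c'})$. Write $\xi_h:=z_h/H-1$ and $\xi'_h:=z'_h/H-1$ for $h=2,3$.

For $j\in\{0,1\}$, define a polyhedral set $S_j\subset C\times C^+$ as follows. Take a non-halting mode $q\neq q_0$ of parity $j$ and an outcome of the zero tests, and let $q'$ be the next mode. Include all pairs $(z,z')\in C^+\times C^+$ with $z_1=b_q$ and $z'_1=b_{q'}$ that satisfy two conditions for each counter. First, $\xi_h=1$ if it tests zero, and $\xi_h\in[0,1/2]$ otherwise. Second, $\xi_h'$ equals $2\xi_h$, $\xi_h$ or $\xi_h/2$, according as it changes by $-1$, $0$ or $1$. Finally, add to $S_0$ the pair of codes of the first two configurations of the run. By construction:
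\begin{enumerate}
\item[(S)] Let $z$ code a configuration of parity $j$. Then $(z,z')\in S_j$ if and only if this configuration has a successor and $z'$ is its code. Also, $(z',z)\notin S_j$ for every $z'$.
\end{enumerate}

Next, fix a rational $\delta\in(0,1)$ smaller than the distance between any two numbers $b_q$. Let $O_j\subset\mathbb R^4\times\mathbb R^4$ be the union, over the non-accepting modes $q\neq q_0$ of parity $j$, of the open sets given by
\[
|z_1-b_q|<\delta,\quad|z'_1-b_q|<\delta,\quad\xi_h<2\xi'_h,\quad\xi'_h<2\xi_h\quad(h=2,3).
\]
Add to $O_0$ the set $\{z_1<2,\ z'_1<2\}$. Then:
\begin{enumerate}
\item[(O)] For codes $z$ and $z'$, we have $(z,z')\in O_j$ if and only if $z=z'$ and the configuration is non-accepting and of parity $j$.
\end{enumerate}

\textbf{States and beliefs.} There are a reference state $\rho$, eight \emph{data} states split into two groups $L$ and $R$ of four, two \emph{clock} states $\iota_0,\iota_1$, twenty \emph{monitor} states, and two further states $\kappa$ and $\beta$. The ten data and clock states are \emph{heavy} and have prior probability $4/63$. The other 23 states have prior probability $1/63$. Each monitor $w$ is in charge of one of the twenty inequalities
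\begin{equation}\label{box}
\pi(\rho)\leq\pi(k)\leq4H\pi(\rho)\quad(k\in L\cup R),\qquad\pi(\rho)\leq\pi(\iota_j)\leq4\pi(\rho)\quad(j=0,1),
\end{equation}
which we write as $\ell_w(\pi)\geq0$.

If $\pi(\rho)>0$, let $y_\omega:=\pi(\omega)/\pi(\rho)$, and collect the ratios of the data states in $y_L,y_R\in\mathbb R^4$. A belief is
\begin{itemize}
\item \emph{good} if $\pi(\rho)>0$, $y_L\in C$, $y_R\in C$, and $y_\omega=1$ for all $\omega\notin L\cup R$;
\item a \emph{$j$-step} if it is good and $(y_L,y_R)$ or $(y_R,y_L)$ belongs to $S_j$;
\item a \emph{$j$-match} if $\pi(\iota_j)<5\pi(\rho)$ and $(y_L,y_R)\in O_j$.
\end{itemize}
Good beliefs satisfy \eqref{box}.

\medskip

\textbf{Payoffs.} Let $\mathcal G$ consist of the vectors $g\in\mathbb Q^\Omega$ that vanish on the data states and satisfy
\begin{gather*}
g(\rho)\in\{0,1\},\qquad g(w),\,g(\kappa)\in\{-1,0\},\qquad g(\iota_j)\in\{-1,-\lambda^2,0,\lambda\},\\
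g(\beta)=-g(\rho)\big(g(\iota_0)+g(\iota_1)\big).
\end{gather*}
Say that $g$ is \emph{available} at $\pi$ if it obeys the following rules, for every monitor $w$ and for $j=0,1$.
\begin{enumerate}
\item[(R1)] If $g(\rho)=1$, then $\pi$ is good.
\item[(R2)] If $g(w)=0$, then $\ell_w(\pi)\geq0$. If $g(w)=-1$, then $\ell_w(\pi)\leq0$ and $g(\rho)=0$.
\item[(R3)] If $g(\kappa)=0$, then $\pi$ is good or $\pi(k)\leq5\pi(\rho)$ for all data states $k$. If $g(\kappa)=-1$, then $\pi(k)\geq5\pi(\rho)$ for some data state $k$.
\item[(R4)] If $g(\iota_j)>0$, then $\pi$ is a $j$-step and $g(\rho)=1$. If $g(\iota_j)\geq0$, then $\pi$ is not a $j$-match. If $g(\iota_j)<0$, then $\pi(\iota_j)\leq5\pi(\rho)$.
\end{enumerate}
The $j$-matches form a finite union of sets defined by strict linear inequalities, so their complement is polyhedral. Hence the set $K_g$ of beliefs at which $g$ is available is polyhedral.

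At every belief, the following \emph{default} vector is available: put $g(\rho)=0$, and let each of $g(w)$, $g(\kappa)$ and $g(\iota_j)$ be $0$ if the rules permit, and $-1$ otherwise. Lemma \ref{program} therefore yields a game $\Gamma(\M)$ in which the decision-maker's pure best replies give the experts precisely the available vectors. Note that, at a belief concentrated on one heavy state, the default vector vanishes on the heavy states and on $\beta$.

\medskip

The following lemma resolves the second difficulty. Its proof closes the section.

\begin{lem}[Forced computation]\label{key}
Suppose that $\Gamma(\M)$ has an equilibrium in which the experts' expected payoff in state $\rho$ is positive. Then $\M$ does not reject. Moreover, two experts each use at least as many messages as there are distinct configurations in the run of $\M$.
\end{lem}

\begin{proof}[Proof of Theorem 1]
An available vector with $g(\rho)=0$ has no positive coordinate. If $g(\rho)=1$, the belief is good, and the payoffs in states $\iota_0$, $\iota_1$ and $\beta$ cancel in expectation. Therefore,
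\begin{equation}\label{bound}
\sum_\omega g(\omega)\pi(\omega)\leq g(\rho)\pi(\rho)\quad\text{whenever $g$ is available at $\pi$.}
\end{equation}
The prior is not good and its default vector is zero, so $\overline u(\pi^\circ)=0$. By \eqref{bound}, $\cav\overline u(\pi^\circ)\leq\pi^\circ(\rho)=1/63$. To attain this bound, split the prior into the uniform belief, with probability $33/63$, and the point masses on the heavy states. At the uniform belief, the vector with $g(\rho)=g(\beta)=1$, $g(\iota_0)=-1$ and all other coordinates zero is available. Use the default vector at the point masses. The expected payoff is $1/63$.

\medskip

For part (b), inequality \eqref{bound} shows that a positive ex-ante payoff requires a positive payoff in state $\rho$. Lemma \ref{key} excludes this if $\M$ rejects.

\medskip

For part (a), let $z^0=e,z^1,\dots,z^T$ code the accepting run. These codes are distinct, since the machine is deterministic and halts. Let $p_t:=\lambda^t/\sum_{s=0}^T\lambda^s$. Experts $3,\dots,n$ send a fixed message and are ignored. Experts 1 and 2 either announce a date in $\{0,\dots,T\}$ or name a heavy state. Any other message is read as date $0$.

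In a state that is not heavy, each of the two announces $t$ with probability $p_t$. In a heavy state $k$, expert 1 announces $t$ with probability $p_tz^t_k/2$ if $k\in L$, and with probability $p_t/2$ otherwise. Expert 2 does the same with $R$ in place of $L$. With the remaining probability, each names the state. These are probabilities, because $\sum_{t\geq1}p_t\leq\lambda$ and so $\sum_tp_tz^t_k\leq1+4H\lambda=2$.

By Bayes' rule, the dates $(s,t)$ induce the good belief with $(y_L,y_R)=(z^s,z^t)$. Let $N_j$ be the symmetric matrix, indexed by dates, that equals \eqref{block} on $\{t,t+1\}^2$ for every $t<T$ of parity $j$ and is zero elsewhere. Then $N_jp=0$. After $(s,t)$, the decision-maker plays a best reply with
\[
g(\rho)=1,\qquad g(w)=g(\kappa)=0,\qquad g(\iota_j)=N_j(s,t).
\]
This vector is available. Indeed, positive entries of $N_j$ occur only at $j$-steps, and by (O), every $j$-match receives the entry $-\lambda^2$. If an expert names a state, the decision-maker believes a named state and plays a best reply that yields the default vector.

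In state $\rho$, in state $\kappa$, and in the monitor and data states, the experts receive their highest possible payoff. In states $\iota_0$, $\iota_1$ and $\beta$, the colleague's dates have probabilities proportional to $p$, so every message pays zero. We thus have an equilibrium, and its payoff is $1/63$.
\end{proof}

\begin{rem}
Let $\M$ increase a counter forever. The construction in part (a) applies with $T=\infty$, so the experts attain their commitment value with countably many messages. By Lemma \ref{key}, no equilibrium with finitely many messages improves on babbling. Among games where finitely many messages suffice to attain the commitment value, their number has no computable bound. Such a bound would limit the length of accepting runs, and so decide acceptance.
\end{rem}

\begin{rem}
The first-order theory of the real field is decidable (Tarski, 1951). Theorem 1 therefore excludes every description of the equilibrium payoffs by a finite, effectively constructed system of polynomial inequalities, even with quantifiers. Linear programs and concave or quasiconcave envelopes are descriptions of this kind.
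\end{rem}

\begin{rem}
With three or more experts, full revelation is always an equilibrium outcome, since the decision-maker can follow the majority. Theorem 1 holds nonetheless. The difficulty lies in revealing the state partially with independent randomizations.
\end{rem}

\begin{rem}
The decision-maker in $\Gamma(\M)$ is indifferent among many actions, and the proof uses these ties. We make no claim about generic games, or about independent experiments that are chosen in public.
\end{rem}

\begin{proof}[Proof of Lemma \ref{key}]
Let $G_\omega(m):=u(\alpha(m),\omega)$, and let $U_\omega$ be the experts' equilibrium payoff in state $\omega$. By assumption, $U_\rho>0$. Put $P_i:=\tau_i(\rho)$ and $P:=P_1\otimes\dots\otimes P_n$. Unless we say otherwise, probabilities and expectations refer to $P$, and we disregard null sets.

Decompose $\tau_i(\omega)$ into a part with density $X^i_\omega$ with respect to $P_i$ and a singular part. Then $\E X^i_\omega\leq1$. By Bayes' rule, the belief $\pi(m)$ almost surely gives positive probability to $\rho$ and satisfies
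\begin{equation}\label{bayes}
y_\omega(m)=y_\omega^\circ\prod_iX^i_\omega(m_i),
\end{equation}
where $y^\circ_\omega=4$ if $\omega$ is heavy and $y^\circ_\omega=1$ otherwise. Since an expert is indifferent among the messages he sends,
\begin{equation}\label{indiff}
\text{if $\tau_i(\omega)=P_i$ for all $i$, then $\E[G_\omega\mid m_i]=U_\omega$ for all $i$.}
\end{equation}
Define $\nu(dm):=G_\rho(m)P(dm)/U_\rho$. By \eqref{indiff} with $\omega=\rho$, this is a probability measure \emph{with the same marginals as $P$}. By (R1), it is concentrated on profiles that induce good beliefs. We proceed through five claims.

\medskip

\textbf{Claim 1:} Every $X^i_\omega$ is positive and has an integrable logarithm. If $\omega$ is $\kappa$ or a monitor, then $\tau_i(\omega)=P_i$ for all $i$. Moreover, $\nu(y_L=y_R=e)\geq1-1/(5n)$.

\medskip

\textit{Proof of Claim 1:} Under $\nu$, we have $1\leq y_\omega\leq4H$. By \eqref{bayes}, each $X^i_\omega$ is then positive, and $\sum_i\log X^i_\omega$ is bounded. Each term has an integrable positive part, because $\log X\leq X$. Hence each term is $\nu$-integrable. Positivity and integrability depend only on the marginals, so they also hold under $P$. Using $\log X\leq X-1$, we get
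\begin{equation}\label{jensen}
\E_\nu\log y_\omega=\log y_\omega^\circ+\sum_i\E\log X^i_\omega\leq\log y^\circ_\omega.
\end{equation}
If $\omega$ is $\kappa$ or a monitor, both ends of \eqref{jensen} are zero. Equality forces $X^i_\omega=1$, that is, $\tau_i(\omega)=P_i$. If $\omega\in L$, then \eqref{jensen} gives $\nu(y_L\neq e)\log H\leq\log4$, so $\nu(y_L\neq e)\leq1/(10n)$. The same holds for $R$. \hfill$\blacksquare$

\medskip

\textbf{Claim 2:} The inequalities \eqref{box} hold almost surely.

\medskip

\textit{Proof of Claim 2:} Fix a monitor $w$. Let $h:=\log(y_k/c)$ if its inequality reads $y_k\geq c$, and $h:=\log(c/y_k)$ if it reads $y_k\leq c$. By \eqref{bayes} and Claim 1, $h$ is a sum of integrable functions of one message each. Hence \eqref{indiff} gives
\[
\E\big[(G_w-U_w)h\big]=0.
\]
By (R2), $G_w=0$ where $h>0$, and $G_w=-1$ where $h<0$. The same rule gives $G_w\geq G_\rho-1$, so $-1<U_w\leq0$. The integrand is therefore non-negative, and it is positive where $h<0$. Thus $h\geq0$ almost surely. \hfill$\blacksquare$

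\medskip

\textbf{Claim 3:} There are functions $Z^i=(Z^i_L,Z^i_R):M_i\to[1,\infty)^8$ such that $y_k=\prod_iZ^i_k$ for every data state $k$, and $P_i(Z^i=(e,e))\geq1-1/(5n)$.

\medskip

\textit{Proof of Claim 3:} Let $x^i_k$ be the essential infimum of $X^i_k$. The messages are independent and $y_k\geq1$, so $4\prod_ix^i_k\geq1$. On the event $\{y_L=y_R=e\}$, we have $4\prod_iX^i_k=1$. This event has positive probability by Claim 1. Hence $4\prod_ix^i_k=1$, and $X^i_k=x^i_k$ on the event. Put $Z^i_k:=X^i_k/x^i_k$. The bound follows from Claim 1, because $P_i$ is a marginal of $\nu$. \hfill$\blacksquare$

\medskip

Call a message \emph{blank} if $Z^i=(e,e)$, \emph{small} if no coordinate of $Z^i$ exceeds $5$, and \emph{active} if $Z^i\in C\times C$ and it is not blank.

\medskip

\textbf{Claim 4:} Almost every message is small or active.

\medskip

\textit{Proof of Claim 4:} Consider state $\kappa$, to which \eqref{indiff} applies. With probability at least $4/5$, all the other experts send blank messages, and then $(y_L,y_R)=Z^i$. By (R3), a blank message pays at least $-1/5$, whereas a message that is neither small nor active pays at most $-4/5$. The expert cannot be indifferent between the two. \hfill$\blacksquare$

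\medskip

\textbf{Claim 5:} For every $i$, every $j$ and almost every $m_i$, if $m_i$ induces a $j$-match with positive probability, then it induces a $j$-step with positive probability.

\medskip

\textit{Proof of Claim 5:} We have $y_{\iota_j}\leq4$ by Claim 2, and $y_{\iota_j}=1$ at good beliefs, which have positive probability. Hence $\prod_i\E X^i_{\iota_j}=\E y_{\iota_j}/4<1$. So some expert's strategy in state $\iota_j$ has a non-zero singular part.

In state $\iota_j$, whenever an expert draws his message from the singular part, the belief almost surely satisfies $\pi(\rho)=0<\pi(\iota_j)$. By (R4), the payoff is then zero. Some expert thus receives zero from messages that he sends with positive probability, and so $U_{\iota_j}=0$. Since $X^i_{\iota_j}>0$, indifference now gives, for every $i$ and almost every $m_i$,
\[
\int G_{\iota_j}(m_i,m_{-i})\prod_{l\neq i}X^l_{\iota_j}(m_l)\,P_{-i}(dm_{-i})=0.
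\]
The weights are positive. By (R4), $G_{\iota_j}$ is negative at $j$-matches and is positive only at $j$-steps. The claim follows. \hfill$\blacksquare$

\medskip

We now identify the two experts who carry the computation. By Claim 2, $y_{\iota_j}<5$, so the belief is a $j$-match whenever $(y_L,y_R)\in O_j$. In particular, a profile of blank messages induces a $0$-match. By Claim 5, a blank message of any expert induces a $0$-step with positive probability. At a step, $y_L$ or $y_R$ lies in $C^+$. Since $5^n<H$, some other expert must then send an active message. It follows that at least two experts send active messages with positive probability.

Say that expert $i$ \emph{uses} $L$ if $P_i(Z^i_L\in C^+)>0$, and likewise for $R$. Two experts cannot use the same group, since $H^2>4H$ would contradict Claim 2. After relabelling, expert 1 therefore uses only $L$, expert 2 uses only $R$, and the others send only small messages. Consequently,
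\begin{equation}\label{read}
y_L\in C^+\ \Rightarrow\ Z^1=(y_L,e),\qquad y_R\in C^+\ \Rightarrow\ Z^2=(e,y_R).
\end{equation}
To see the first implication, note that $m_1$ cannot be small, because $5^n<H$. So $Z^1=(z,e)$ with $z\in C^+$. We have $z\leq y_L$ coordinatewise by Claim 3, and both vectors sum to $7H$. Hence $z=y_L$. The second implication is symmetric.

\medskip

Finally, let $z^0,z^1,\dots$ code the run of $\M$, and define
\[
E^1_t:=\{m_1:Z^1=(z^t,e)\},\qquad E^2_t:=\{m_2:Z^2=(e,z^t)\}.
\]
Both sets have positive probability for $t=0$. Suppose that they do for some $t$, and that the configuration at date $t$ is not accepting. Let $j$ be the parity of $t$. By (O), a message in $E^1_t$ induces a $j$-match when $m_2\in E^2_t$ and the other messages are blank. By Claim 5, it also induces a $j$-step with positive probability.

At such a step, $y_L=z^t$. This follows from \eqref{read} if $y_L\in C^+$, and from $e\leq z^t\leq y_L$ if $y_L=e$. By (S), the configuration has a successor and $y_R=z^{t+1}$. By \eqref{read}, $m_2\in E^2_{t+1}$. So $E^2_{t+1}$ has positive probability, and by symmetry so does $E^1_{t+1}$.

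By induction, every non-accepting configuration of the run has a successor. Hence $\M$ does not reject. Distinct configurations give disjoint sets $E^i_t$, which proves the statement on messages.
\end{proof}

\section{The Decision-maker's Value}

We turn to the decision-maker and set $n=2$, since with more experts he can learn the state. His \emph{gain} in an equilibrium is his payoff minus $\max_av(a,\pi^\circ)$. The \emph{value of full information} is the gain he would obtain by observing the state.

\begin{prop}
Fix a rational $\varepsilon>0$. From each machine $\M$, one can compute a game with two identical experts, 35 states and a positive value of full information, such that:
\begin{enumerate}
\item[(a)] if $\M$ accepts, the decision-maker's gain in some equilibrium is at least $1-\varepsilon$ times the value of full information;
\item[(b)] if $\M$ rejects, his gain in every equilibrium is at most $\varepsilon$ times that value.
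\end{enumerate}
\end{prop}

The idea is to add two states that the decision-maker badly wants to tell apart. In each of them, the experts would like him to believe the other. This conflict blocks all information about the two states unless good beliefs arise in equilibrium.

\begin{proof}[Proof of Proposition 1]
Add two states $\theta_0$ and $\theta_1$. Heavy states now have prior probability $4/65$, and all others $1/65$. In the definition of a good belief, require $y_{\theta_0}=1$ and $y_{\theta_1}=0$. Give each payoff vector two new coordinates, $g(\theta_0)=-g(\theta_1)\in\{0,1\}$, subject to one more rule.
\begin{enumerate}
\item[(R5)] If $g(\theta_0)=1$, then $g(\rho)=1$ or $\pi(\theta_1)\geq\pi(\theta_0)$. If $g(\theta_0)=0$, then $\pi(\theta_1)\leq\pi(\theta_0)$.
\end{enumerate}
The default vector always has an available extension. Apply Lemma \ref{program}, and rescale $v$ to take values in $[0,1]$. In addition, let the decision-maker place a bet $b\in\{0,1\}$, which pays him $65/\varepsilon$ in state $\theta_b$ and does not affect the experts. The value of full information lies between $1/\varepsilon$ and $1/\varepsilon+1$.

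\medskip

Suppose that $\M$ accepts. Extend the equilibrium of Theorem 1 by letting the experts play in $\theta_0$ as in $\rho$, and name the state in $\theta_1$. After every profile, the decision-maker bets optimally and chooses $g(\theta_0)=1$. This obeys (R5), since either $g(\rho)=1$ or $\pi(\theta_0)=0$. In the new states, the experts' payoffs do not depend on their messages. In the old states, their incentives are as before. The bet is always won when it matters, so the gain is at least $1/\varepsilon\geq(1-\varepsilon)(1/\varepsilon+1)$.

\medskip

Suppose that $\M$ rejects, and fix an equilibrium. The proof of Lemma \ref{key} applies word for word to the 33 old states, so $U_\rho=0$. Good beliefs give positive probability to $\rho$. Hence actions with $g(\rho)=1$ are almost never played, in any state. Let $Q_b:=\tau_1(\theta_b)\otimes\tau_2(\theta_b)$ and $G:=G_{\theta_0}$. By (R5), almost surely, $G=1$ where $\pi(\theta_1)>\pi(\theta_0)$ and $G=0$ where $\pi(\theta_1)<\pi(\theta_0)$. The two states are equally likely, so $\int G\,dQ_1-\int G\,dQ_0$ is the total variation distance between $Q_1$ and $Q_0$.

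Now let $Q':=\tau_1(\theta_1)\otimes\tau_2(\theta_0)$. Expert 1 can induce $Q'$ in state $\theta_0$, where his payoff is $G$. Expert 2 can induce it in state $\theta_1$, where his payoff is $-G$. Therefore,
\[
\int G\,dQ_1\leq\int G\,dQ'\leq\int G\,dQ_0.
\]
It follows that $Q_1=Q_0$. The messages are useless for the bet, and the gain is at most $1$.
\end{proof}

\section{Correlation and Cross-verification}

We now let two experts correlate their secret experiments. Both may observe a variable $x$, uniform on $[0,1]$ and independent of the state, which the decision-maker does not see. We also allow arbitrary payoffs $u_1,u_2$ and limited expertise: about the state, expert $i$ can learn at most a type $t_i=t_i(\omega)$. Let $T_i$ be the range of this function. A strategy is now a measurable map $\tau_i:T_i\times[0,1]\to\Delta(M_i)$, and in equilibrium neither expert has a better one.\footnote{The variable $x$ is the device of Atakan, Ekmekci and Renou (2021). Unlike them, we do not restrict experiments to finitely many signals. The equilibria below use a continuum of messages.}

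\medskip

Let $\hat A$ be the set of actions that are best replies to some belief. A \emph{mediated rule} is a map $f:T_1\times T_2\to\Delta(\hat A)$ such that, for all $i$, all types $t_i,t_i'$ and all actions $a,a'$,
\begin{gather}
W_i(t_i):=\E\big[u_i(f(t_i,t_{-i}),\omega)\mid t_i\big]\geq\E\big[u_i(f(t'_i,t_{-i}),\omega)\mid t_i\big],\label{truth}\\
\sum_\omega\pi^\circ(\omega)f(a\mid t(\omega))\big[v(a,\omega)-v(a',\omega)\big]\geq0.\label{obey}
\end{gather}
Its \emph{outcome} is the map $\omega\mapsto f(t(\omega))$. The mediated outcomes form a polytope. A \emph{uniform punishment} for $f$ is a lottery $\alpha_p\in\Delta(\hat A)$ with $\E[u_i(\alpha_p,\omega)\mid t_i]\leq W_i(t_i)$ for all $i$ and $t_i$.

\begin{thm}
With correlated experiments, every equilibrium outcome is a mediated outcome. Conversely, the outcome of every mediated rule with a uniform punishment is an equilibrium outcome. The equilibrium outcomes are exactly the mediated outcomes in each of the following cases:
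\begin{enumerate}
\item[(i)] $u_1$ and $u_2$ do not depend on the state;
\item[(ii)] both experts can learn the state, and $u_1(a,\omega)=u_2(a,\omega)=\phi(a)+\zeta(\omega)\psi(a)+\chi(\omega)$ for some real functions $\phi,\zeta,\psi,\chi$.
\end{enumerate}
\end{thm}

The form in (ii) covers quadratic losses with any bias, and all payoffs when there are two states or two actions.

\medskip

To see the difficulty, suppose that the experts simply used $x$ to draw a recommendation. Each could secretly look at the draw, and provoke the punishment when he dislikes it. Yet $\alpha_p$ is worse than $f$ only on average over draws. We therefore let $x$ fill a table with recommendations, and let the two messages jointly select an entry. The decision-maker must be able to read that entry and no other, and neither expert must be able to block entries selectively. The next lemma provides this.

\begin{lem}[Sealed table]\label{table}
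Let $\Lambda_1,\Lambda_2,B$ be finite sets, and let both experts know a table $F:\Lambda_1\times\Lambda_2\to B$. Expert $i$ announces a label $l_i\in\Lambda_i$ and an attachment. There are a rule for forming attachments, using a shared random key and private randomization, and a decoder $d$ of the announcements, with values in $B\cup\{\bot\}$ and not depending on $F$, such that:
\begin{enumerate}
\item[(a)] If both experts follow the rule, then $d=F(l_1,l_2)$. The joint distribution of the attachments depends only on $l_1$, $l_2$ and $F(l_1,l_2)$.
\item[(b)] Fix $F$, the key, and an arbitrary announcement of one expert, and let the other follow the rule. Either $d=\bot$ almost surely for each label of the other expert, or $d=F(l_1,l_2)$ for each such label.
\end{enumerate}
\end{lem}

Finite tables produce only rational probabilities, so we use countably many. Fix an integer $k_0\geq1$. A \emph{slot} is a pair $(k,j)$ with $k\geq1$ and $1\leq j\leq J_k:=2^{k+k_0}$. Its \emph{weight} is $2^{-k}/J_k$.

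\begin{lem}\label{slots}
Let $\eta\in\Delta(\hat A)$ have all its positive probabilities greater than $2^{-k_0}$. One can assign actions to slots at random so that the action in each slot has distribution $\eta$ and, in every realization, the slots containing $a$ have total weight $\eta(a)$.
\end{lem}

We prove both lemmas after the theorem.

\begin{proof}[Proof of Theorem 2]
Given an equilibrium, let $f(t_1,t_2)$ be the distribution of the action when the experts play as types $t_1$ and $t_2$, averaged over $x$. It is supported on $\hat A$. Each type can imitate any other, which gives \eqref{truth}. The decision-maker can play $a'$ whenever he would play $a$, which gives \eqref{obey}.

\medskip

Conversely, let $f$ be a mediated rule with a uniform punishment $\alpha_p$. Choose $k_0$ so that Lemma \ref{slots} applies to every $f(t)$. The experts use $x$ to generate the following independent objects: an assignment of actions to slots for each $f(t)$, uniform permutations $\sigma_i$ of $T_i$, and keys for a sequence of tables $F^1,F^2,\dots$

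Expert $i$ announces the pseudonym $\sigma_i(t_i)$ and a privately drawn infinite sequence $r_i$ of fair bits. Let $r$ be the bitwise sum of $r_1$ and $r_2$ modulo 2. It selects a slot $(k,j)$, where $k$ is the position of its first $1$ and $j$ is read from the next $k+k_0$ bits. If either expert's bits are fair, each slot is selected with probability equal to its weight.

Expert $i$'s label for $F^k$ is his pseudonym together with the first $2k+k_0$ bits of $r_i$. If the first $1$ of $r$ is at position $k$, the entry is the action in the selected slot, in the assignment for the pair of types denoted by the pseudonyms. Otherwise, the entry is a dummy symbol. Each expert includes in his message an attachment for every table.

If no table is decoded as $\bot$ and exactly one is decoded as an action, the decision-maker plays that action. Otherwise, he uses $r$ as a random number to select an action according to $\alpha_p$. A message of the wrong format is read as a fixed pseudonym and bit sequence with invalid attachments. Off the path, he holds a belief to which his action is a best reply. This is possible because the action lies in $\hat A$.

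On the path, conditional on $\omega$, the pseudonyms and bits are uniformly distributed. Conditional on these as well, the decoded action $a$ has distribution $f(t(\omega))$, by Lemma \ref{slots}. All the selected entries are determined by $r$ and $a$. By Lemma \ref{table}(a), the messages are therefore independent of $\omega$ conditional on $a$. The decision-maker's posterior is the one he would hold after the recommendation $a$, and \eqref{obey} shows that he obeys.

Now fix $x$, a type $t_i$, and any message of expert $i$. By Lemma \ref{table}(b), there are two cases. In the first, some table is almost surely decoded as $\bot$, whatever the other expert's label, and the action has distribution $\alpha_p$ in every state. In the second, every table is decoded correctly. By Lemma \ref{slots}, the action then has distribution $f(t_i',t_{-i})$, where $t_i'$ is the type denoted by the announced pseudonym. In both cases the expert obtains at most $W_i(t_i)$, and his prescribed messages give exactly $W_i(t_i)$.

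\medskip

It remains to show that every mediated rule has a uniform punishment in cases (i) and (ii). In case (i), let $t_i^*$ minimize $W_i$, and put
\[
\alpha_p:=\sum_{t_1,t_2}\Pr(t_2\mid t_1^*)\Pr(t_1\mid t_2^*)f(t_1,t_2).
\]
Type $t_1^*$ can induce this lottery by randomizing his report, and so can type $t_2^*$. By \eqref{truth}, $u_i(\alpha_p)\leq W_i(t_i^*)\leq W_i(t_i)$ for all $i$ and $t_i$.

In case (ii), types are states and $W_1=W_2=:W$. In the plane, consider the convex set $D:=\{(\phi(\alpha),\psi(\alpha)):\alpha\in\Delta(\hat A)\}$ and the half-planes
\[
D_\omega:=\{(c,c'):c+\zeta(\omega)c'+\chi(\omega)\leq W(\omega)\}.
\]
Any three of the half-planes intersect, as we may take $c$ very negative. The lottery $f(\omega',\omega)$ can be induced by expert 1 in state $\omega$ and by expert 2 in state $\omega'$. By \eqref{truth}, it gives a point of $D\cap D_\omega\cap D_{\omega'}$. Helly's theorem states that finitely many planar convex sets intersect if every three of them do. A point common to $D$ and all the $D_\omega$ yields a uniform punishment.
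\end{proof}

\begin{rem}
With correlation, two experts attain the commitment value in every game $\Gamma(\M)$. Take the optimal splitting from the proof of Theorem 1, and punish conflicting reports with the default vector at the uniform belief. This vector is weakly worse in every state, so Theorem 2 applies. The undecidability in these games is thus entirely due to the independence of the experiments.
\end{rem}

\begin{proof}[Proof of Lemma \ref{table}]
Identify $\Lambda_1$, $\Lambda_2$ and $B$ with subsets of a finite field $\mathbb F$. Let $\mathcal R$ be the ring of formal power series in one variable over $\mathbb F$. A \emph{uniform} element of $\mathcal R$ has independent uniform coefficients. Its distribution is atomless and invariant under translation. The ring has no zero divisors, so a non-zero polynomial over $\mathcal R$ has finitely many roots. Taking the constant term is a ring homomorphism $\mathcal R\to\mathbb F$. Below, polynomials have degree less than $|\mathbb F|$, and $\{i,j\}=\{1,2\}$.

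\medskip

The key has three independent parts. The first is a uniform array $F_1\in\mathbb F^{\Lambda_1\times\Lambda_2}$; we put $F_2:=F-F_1$. The second is a pair of independent vectors $o_i\in\mathcal R^{\Lambda_j}$, uniform subject to having zero constant terms. The third is a pair of polynomials $h_1,h_2$ with independent uniform coefficients in $\mathcal R$.

By interpolation over $\mathbb F$, take the vector of polynomials that equals the row $F_1(l_1,\cdot)$ at each $l_1\in\Lambda_1$ and vanishes on the rest of $\mathbb F$. Add $o_1$ to it and call the result $p_1$. Define $p_2$ in the same way from the columns $F_2(\cdot,l_2)$ and from $o_2$.

Expert $i$ privately draws $s_i\in\mathcal R$, uniform subject to having constant term $l_i$, and an independent uniform $c_i\in\mathcal R^{\Lambda_i}$. His attachment is
\[
\big(s_i,\quad b_i:=p_i(s_i),\quad e_i:=h_i(s_i),\quad c_i,\quad V_i:=h_j+c_i\cdot p_j\big),
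\]
where $V_i$ is a polynomial. The decoder checks that both attachments have this format, that $s_i$ has constant term $l_i$, and that
\begin{equation}\label{test}
e_1+c_2\cdot b_1=V_2(s_1),\qquad e_2+c_1\cdot b_2=V_1(s_2).
\end{equation}
If so, it returns the constant term of $b_1(l_2)+b_2(l_1)$, provided that this lies in $B$. In all other cases, it returns $\bot$.

\medskip

For (a), the checks succeed and the output is $F_1(l_1,l_2)+F_2(l_1,l_2)=F(l_1,l_2)$. The distribution of $(s_1,s_2,c_1,c_2)$ depends only on the labels. Conditional on it, the constant terms of $b_1$ and $b_2$ are a row of $F_1$ and a column of $F_2$. They are uniform subject to one constraint, namely that the two entries in cell $(l_1,l_2)$ sum to $F(l_1,l_2)$. The other coefficients of $b_1$ and $b_2$ are independent and uniform, because of $o_1$ and $o_2$. Conditional on all of this, $V_1$ and $V_2$ are independent and uniform, because of $h_2$ and $h_1$. Finally, \eqref{test} determines $e_1$ and $e_2$.

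\medskip

For (b), fix an announcement of expert 1, say. We may assume that it passes the checks on format and on the label. The first equation of \eqref{test} reads
\[
c_2\cdot\big(b_1-p_1(s_1)\big)=h_1(s_1)-e_1.
\]
If $b_1\neq p_1(s_1)$, pick a coordinate in which they differ. Given the other coordinates of $c_2$, at most one value of that coordinate solves the equation. So the check fails almost surely. If $b_1=p_1(s_1)$, the result of the check does not depend on expert 2's label or draws.

The second equation says that $s_2$ is a root of the fixed polynomial $h_2+c_1\cdot p_2-V_1$. It always holds if this polynomial is zero. Otherwise, it fails almost surely for every $l_2$. Hence either $d=\bot$ almost surely for every $l_2$, or both checks always succeed and $b_1=p_1(s_1)$. In the latter case, $d=F(l_1,l_2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slots}]
Put $\eta_1:=\eta$. Given $\eta_k$, cut a circle of length one into half-open arcs of lengths $\eta_k(a)$. Place $J_k$ equally spaced points on it, with an independent uniform rotation. Assign to slot $(k,j)$ the action whose arc contains the $j$-th point. Let $\gamma_k$ be the empirical distribution of these $J_k$ actions, and put $\eta_{k+1}:=2\eta_k-\gamma_k$.

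We have $|\eta_{k+1}(a)-\eta_k(a)|\leq1/J_k$, and zero coordinates remain zero. Since $\sum_k1/J_k=2^{-k_0}$, every $\eta_k$ is a probability distribution. Conditional on the past, the action in each slot $(k,j)$ has distribution $\eta_k$. Thus $(\eta_k)$ is a martingale, and the action in each slot has unconditional distribution $\eta$. Finally, $2^{-k}\gamma_k=2^{-(k-1)}\eta_k-2^{-k}\eta_{k+1}$, so $\sum_k2^{-k}\gamma_k=\eta$ in every realization.
\end{proof}

\section{Conclusion}

What cross-verification can achieve depends sharply on whether the experts share a source of randomness. If they do not, a single round of talk can embed any computation. The experts' best payoff then cannot be computed or approximated, and with two experts, neither can the decision-maker's. If they do, two experts can act as their own mediator whenever a uniform punishment exists.

\medskip

Several questions remain open. We do not know the smallest number of states for which Theorem 1 holds, nor whether undecidability persists when preferences are state-independent. With correlated experiments, we have not characterized the equilibrium outcomes that admit no uniform punishment.

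\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}\small
\item Abraham, I., D. Dolev, R. Gonen and J. Halpern (2006): ``Distributed Computing Meets Game Theory: Robust Mechanisms for Rational Secret Sharing and Multiparty Computation,'' \emph{Proceedings of PODC}.
\item Ambrus, A. and S. E. Lu (2014): ``Almost Fully Revealing Cheap Talk with Imperfectly Informed Senders,'' \emph{Games and Economic Behavior}, 88.
\item Ambrus, A. and S. Takahashi (2008): ``Multi-sender Cheap Talk with Restricted State Spaces,'' \emph{Theoretical Economics}, 3.
\item Arieli, I., I. Geffner and M. Tennenholtz (2023): ``Mediated Cheap Talk Design,'' \emph{Proceedings of AAAI}; arXiv:2211.14670.
\item Atakan, A., M. Ekmekci and L. Renou (2021): ``Cross-verification and Persuasive Cheap Talk,'' arXiv:2102.13562.
\item Aumann, R. and M. Maschler (1995): \emph{Repeated Games with Incomplete Information}, MIT Press.
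\item Babichenko, Y., I. Talgam-Cohen, H. Xu and K. Zabarnyi (2024): ``Algorithmic Cheap Talk,'' arXiv:2311.09011.
\item Battaglini, M. (2002): ``Multiple Referrals and Multidimensional Cheap Talk,'' \emph{Econometrica}, 70.
\item Bester, H. and R. Strausz (2000): ``Imperfect Commitment and the Revelation Principle: The Multi-agent Case,'' \emph{Economics Letters}, 69.
\item Crawford, V. and J. Sobel (1982): ``Strategic Information Transmission,'' \emph{Econometrica}, 50.
\item Feige, U., J. Kilian and M. Naor (1994): ``A Minimal Model for Secure Computation,'' \emph{Proceedings of STOC}.
\item Forges, F. (1990): ``Universal Mechanisms,'' \emph{Econometrica}, 58.
\item Hossain, S., T. Wang, T. Lin, Y. Chen, D. Parkes and H. Xu (2024): ``Multi-Sender Persuasion: A Computational Perspective,'' arXiv:2402.04971.
\item Kamenica, E. and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101.
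\item Koiran, P., M. Cosnard and M. Garzon (1994): ``Computability with Low-dimensional Dynamical Systems,'' \emph{Theoretical Computer Science}, 132.
\item Krishna, V. and J. Morgan (2001): ``Asymmetric Information and Legislative Rules: Some Amendments,'' \emph{American Political Science Review}, 95.
\item Laclau, M., L. Renou and X. Venel (2024): ``Communication on Networks and Strong Reliability,'' \emph{Journal of Economic Theory}.
\item Lipnowski, E. and D. Ravid (2020): ``Cheap Talk with Transparent Motives,'' \emph{Econometrica}, 88.
\item Minsky, M. (1967): \emph{Computation: Finite and Infinite Machines}, Prentice-Hall.
\item Rabin, T. and M. Ben-Or (1989): ``Verifiable Secret Sharing and Multiparty Protocols with Honest Majority,'' \emph{Proceedings of STOC}.
\item Rogers, H. (1967): \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill.
\item Tarski, A. (1951): \emph{A Decision Method for Elementary Algebra and Geometry}, University of California Press.
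\item Ummels, M. and D. Wojtczak (2011): ``The Complexity of Nash Equilibria in Stochastic Multiplayer Games,'' \emph{Logical Methods in Computer Science}, 7.
\end{list}

\end{document}
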